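\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\stat}[1]{\vskip 2mm\noindent{\bf #1.}}
\newcommand{\prf}{\vskip 1mm\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\vskip 2mm}

\begin{document}

\begin{center}
{\Large\bf Lifetime of Negative Electric Current in Semiconductors
with Unequal Diffusion and Relaxation of Carriers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The duration of the current flowing against a constant voltage is studied
for the full drift-diffusion equations with two kinds of mobile carriers and
Neumann boundary conditions. No relation between the material parameters of
the two kinds is assumed. It is proved that the current always becomes
positive and approaches its Ohmic value. For Gaussian initial distributions,
the time needed is bounded independently of the injected charges. If the
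relaxation widths coincide, it is bounded independently of the initial
distributions altogether, for any positive diffusion coefficients. The
limiting current of a strong neutral pulse is found explicitly. It reveals a
new regime, caused by unequal relaxation, in which the negative current lasts
for a time of the order of the diffusion time and can outlive the transit
time by any factor.
\end{abstract}

Radiation can leave the carriers in a semiconductor distributed very
unevenly, and the current through such a sample may then flow against the
applied voltage. This effect was described by Yukalov and Yukalova [1,2] and
by Yukalov, Yukalova and Singh [3]. They found that a thin layer of net charge
$Q>1/2\pi$, placed at $a<1/2-1/(4\pi Q)$, gives a negative current at $t=0$,
and they followed its evolution numerically. From an approximate solution it
was concluded [1,3] that the effect is confined to times much shorter than
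the transit time, and that relaxation shortens it. Any use of the effect
depends on how long it can really last. We treat this question without
approximations. We prove that the effect is transient, with bounds uniform in
the injected charges, and we show that both conclusions just quoted fail in
general.

\vskip 2mm

We use the model and the dimensionless units of [2], in which the transit time
is of order one. Put $p=4\pi\rho_1\ge0$ and $n=-4\pi\rho_2\ge0$, where
$\rho_i$ are the charge densities, and let $\mu_2$ denote the absolute value
of the second mobility. On $0\le x\le1$, the continuity and Poisson equations
are
\begin{equation}\label{eq}
\begin{split}
p_t&=D_1p_{xx}-\mu_1(pE)_x-\gamma_1p\;,\\
n_t&=D_2n_{xx}+\mu_2(nE)_x-\gamma_2n\;,\qquad E_x=q\equiv p-n\;.
\end{split}
\end{equation}
The mobilities $\mu_i>0$, diffusion coefficients $D_i>0$ and relaxation widths
$\gamma_i\ge0$ are arbitrary. We write $d_i=D_i/\mu_i$, $\mu=\min\mu_i$, and
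$$
D=\frac{\mu_2D_1+\mu_1D_2}{\mu_1+\mu_2},\quad
\gamma=\frac{\mu_2\gamma_1+\mu_1\gamma_2}{\mu_1+\mu_2},\quad
\eta=\frac{D_1-D_2}{\mu_1+\mu_2},\quad
\kappa=\frac{\gamma_2-\gamma_1}{\mu_1+\mu_2},
$$
so that $\gamma_1=\gamma-\mu_1\kappa$ and $\gamma_2=\gamma+\mu_2\kappa$.
Angle brackets mean integration over $[0,1]$, $\|\cdot\|$ is the $L^2$ norm,
and $z_\pm=\max(\pm z,0)$. Unless otherwise stated, the positive constants $c$
and $C$ depend only on the six material parameters.

No carriers diffuse through the surfaces, and the voltage is fixed:
\begin{equation}\label{bc}
p_x=n_x=0\quad(x=0,1)\;,\qquad \av E=1\;.
\end{equation}
The initial densities are any nonnegative functions in $H^1(0,1)$, not both
identically zero. The main example is the Gaussian
$\rho_i(x,0)\propto\exp\{-(x-a_i)^2/2b_i\}$, with $0<a_i<1$ and total charge
$Q_i$.

Since $E$ is a bounded affine function of $q$, the system is semilinear.
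Standard parabolic theory [4] gives a unique local solution, continuous in
time with values in $H^1$ and smooth for $t>0$. It is global by Lemma 1 below.
By the strong maximum principle, a density that is not identically zero is
positive on $[0,1]$ for $t>0$. In the lemmas we assume that both species are
present.

The displacement current has zero mean by (\ref{bc}). The total current is
therefore
$$
J(t)=\frac{\av j}{4\pi}\;,\qquad j=\sigma E-D_1p_x+D_2n_x\;,\qquad
\sigma=\mu_1p+\mu_2n\;.
$$
Our object is the lifetime $T=\sup\{t:J(t)<0\}$. Here and below the supremum
of an empty set is taken to be zero. We measure the size and the nonuniformity
of the densities by
$$
M(t)=\max_x\max(p,n)\;,\qquad
V(t)=\av{\frac{|p_x|}{\mu_1p}+\frac{|n_x|}{\mu_2n}}\;.
$$
An absent species is omitted from $V$. If a species is present but its initial
density has zeros, we put $V(0)=\infty$.

\stat{Theorem 1} {\it For each $\varepsilon>0$ there is a time $t_\varepsilon$,
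depending only on $\varepsilon$ and the material parameters, such that every
solution satisfies
$$
\left|\frac{4\pi J(t)}{\av\sigma}-1\right|\le\varepsilon
\qquad (t\ge t_\varepsilon+\Theta)\;,
$$
where $\Theta=0$ if $\gamma_1=\gamma_2$, and otherwise
\begin{equation}\label{theta}
\Theta=\frac1\gamma\,\ln\left(1+\min\{M(0),V(0)^8\}\right).
\end{equation}
In particular, $T\le t_{1/2}+\Theta$.}

\vskip 2mm

For Gaussian distributions, $V(0)\le\sum_i(2\mu_ib_i)^{-1}$. The bound is then
independent of the charges $Q_i$ and the locations $a_i$ for all values of the
material parameters.

The proof rests on the fact that $V$ never increases. Its decrease also
controls the charge density at the surfaces. This is essential, because
conditions (\ref{bc}) let carriers drift in and out, so that the usual energy
identities contain surface terms of no definite sign.

We first collect some tools. Put $e=E-1$ and $B(t)=\max_x|E|$, so that
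$1\le B\le1+M$. Integrating $q_t=-j_x-\gamma q+\kappa\sigma$ in $x$ and using
$\av e=0$ gives
\begin{equation}\label{field}
e_t+\gamma e=\av f-f\;,\qquad f=j-\kappa\int_0^x\sigma\,dx'\;.
\end{equation}
We shall use the Nash and Gagliardo--Nirenberg inequalities [5,6] on $[0,1]$,
\begin{gather}
\|u-\av u\|^6\le C\|u\|_1^4\|u_x\|^2,\qquad
\|u\|_\infty\le C\bigl(\|u\|_1+\|u\|_1^{1/3}\|u_x\|^{2/3}\bigr),\label{gn}\\
\|u_x\|_\infty\le C\bigl(\|u\|+\|u\|^{1/4}\|u_{xx}\|^{3/4}\bigr).\label{gn2}
\end{gather}
Differential inequalities are understood for almost all $t$. If $Y\ge0$ and
$\dot Y\le-cY^r+K$ for $t>t_0$, with $r>1$ and $K\ge0$, then, whatever
$Y(t_0)$ is,
\begin{equation}\label{ode}
Y(t)\le C\bigl(K^{1/r}+(t-t_0)^{-1/(r-1)}\bigr),
\end{equation}
with $C$ depending on $c$ and $r$. Indeed, for large $C$ the right-hand side is
a supersolution that is infinite at $t_0$. The first lemma adapts the known
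maximum principle for two species, see e.g.\ [7], to relaxation.

\stat{Lemma 1} {\it The function $M$ is nonincreasing, and
$M(t)\le M(t_0)\exp\{-\gamma(t-t_0)\}+|\kappa|$ for $t\ge t_0$. The minimum of
the two densities decreases at most at the exponential rate $\max\gamma_i$.}

\prf At a spatial maximum of $p$ we have $p_x=0$ and $p_{xx}\le0$. By
(\ref{bc}) this includes a maximum at a surface. Hence at the maxima of $p$ and
$n$, respectively,
$$
p_t\le-\mu_1qp-\gamma_1p=-\mu_1(q-\kappa)p-\gamma p\;,
$$
$$
n_t\le\mu_2qn-\gamma_2n=\mu_2(q-\kappa)n-\gamma n\;.
$$
Where $p=M$ we have $q\ge0$, and where $n=M$ we have $q\le0$. So $\dot M\le0$.
For $Y=\max_x\max(p-\kappa_+,n-\kappa_-)$ the same argument applies with
$q-\kappa$ in place of $q$, and gives $\dot Y\le-\gamma Y$. Also
$Y\le M\le Y+|\kappa|$. At the minimum of the two densities the inequalities
are reversed, which gives the last assertion. \done

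Let $q_s(t)=|q(0,t)|+|q(1,t)|$.

\stat{Lemma 2} {\it The function $V$ is nonincreasing, and for $0<t_1<t_2$
\begin{equation}\label{surf}
\int_{t_1}^{t_2}q_s\,dt\le C\bigl[V(t_1)+\ln(1+M(t_1))+t_2-t_1\bigr].
\end{equation}
There is a function $Z(t)$ such that
\begin{equation}\label{Z}
V\le Z\le2V\;,\qquad \dot Z\le-cZ^2+C\|E\|^2\;.
\end{equation}
If $B\le B_0$ for $t\ge t_0$, then $V(t)\le C(B_0)/(t-t_0)$.}

\prf The functions $\alpha=p_x/p$ and $\beta=n_x/n$ vanish at both surfaces
and satisfy
\begin{align*}
\alpha_t/\mu_1&=(d_1\alpha_x+d_1\alpha^2-E\alpha)_x-(p\alpha-n\beta)\;,\\
\beta_t/\mu_2&=(d_2\beta_x+d_2\beta^2+E\beta)_x+(p\alpha-n\beta)\;.
\end{align*}
For a smooth weight with $\phi\ge1$ and $\phi'\ge0$, put
$$
Z_\phi=\av{\phi(x)\Bigl(\frac{\alpha_+}{\mu_1}+\frac{\beta_+}{\mu_2}\Bigr)
+\phi(1-x)\Bigl(\frac{\alpha_-}{\mu_1}+\frac{\beta_-}{\mu_2}\Bigr)}.
$$
In the derivative of the positive parts, the coupling terms give the integrand
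$$
\phi\,({\bf 1}_{\beta>0}-{\bf 1}_{\alpha>0})(p\alpha-n\beta)\le0\;.
$$
This sign argument is familiar from quasimonotone relaxation systems [8]. On
each component $(x_1,x_2)$ of the set $\{\alpha>0\}$, the other terms give,
after integration by parts,
$$
d_1[\phi\alpha_x]_{x_1}^{x_2}
+\int_{x_1}^{x_2}\bigl((d_1\phi''+E\phi')\alpha-d_1\phi'\alpha^2\bigr)dx\;.
$$
Both end contributions are nonpositive. We keep only those at $x=0$ and $x=1$.
The same holds for $\beta$, with $d_2$ and $-E$. The negative parts are reduced
to the positive ones by the reflection $x\to1-x$, $E\to-E$. Thus
\begin{equation}\label{weight}
\dot Z_\phi\le-\omega+\sum_z\av{(d_i\phi''+|E|\phi')z-d_i\phi'z^2},\qquad
\omega=\sum_{x=0,1}(d_1|\alpha_x|+d_2|\beta_x|)\;.
\end{equation}
Here $z$ runs over $\alpha_\pm$, with $i=1$, and $\beta_\pm$, with $i=2$. For
the negative parts, $\phi'$ and $\phi''$ are evaluated at $1-x$.

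The choice $\phi=1$ gives $\dot V\le-\omega$. The choice $\phi=1+x$ gives
(\ref{Z}) by the Cauchy--Schwarz inequality. If $B\le B_0$, take
$\phi=2-\exp(-B_0x/\min d_i)$. The terms linear in $z$ are then nonpositive, so
$\dot Z_\phi\le-c(B_0)Z_\phi^2$, and (\ref{ode}) gives the last assertion.

At either surface,
$$
(\ln p)_t=D_1\alpha_x-\mu_1q-\gamma_1\;,\qquad
(\ln n)_t=D_2\beta_x+\mu_2q-\gamma_2\;.
$$
The larger density $\ell=\max(p,n)$ there obeys
$(\ln\ell)_t\le C\omega-\mu|q|$. Since $|q|\le\ell$, it follows that
$\frac{d}{dt}\ln(1+\ell)\le C\omega-\mu|q|+\mu$. Integrating and using
$\omega\le-\dot V$, we get (\ref{surf}). \done

Once $V$ is small, the current becomes nearly Ohmic, however large the
densities are.

\stat{Lemma 3} {\it There is $\varepsilon_0>0$ such that
$V(t_0)\le\varepsilon_0$ implies $|4\pi J/\av\sigma-1|\le CV(t)$ for all
$t\ge t_0+1$.}

\prf The oscillations of $\ln p$ and $\ln n$ are at most $\mu_1V$ and $\mu_2V$.
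For $V\le1$ we therefore have
$\|\sigma-\av\sigma\|_\infty+\|p_x\|_1+\|n_x\|_1\le CV\av\sigma$. With
$Y=\|e\|_1$ this gives
$$
j=\av\sigma E+g\;,\qquad \|g\|_1\le CV\av\sigma(1+Y)\;.
$$
For small $\varepsilon_0$ and all $t\ge t_0$, equation (\ref{field}) yields
$$
\dot Y\le-\av\sigma Y+2\|g\|_1+2|\kappa|\av\sigma\le-\av\sigma(Y/2-C_0)\;.
$$
Also $Y\le\|q\|_1\le\av\sigma/\mu$. Hence $\dot Y\le-\mu Y^2/4$ whenever
$Y\ge4C_0$, and $Y\le\max(4C_0,4/\mu)$ for $t\ge t_0+1$. It remains to note that
$4\pi J=\av\sigma+\av g$. \done

Lemmas 2 and 3 settle the case of moderate densities. For densities of a large
size $N$, we next show that the surface flux $qE$, integrated over time, is
much smaller than $N$. For smooth $h(z)$ and $\chi=zh'-h$, integration by parts
in (\ref{eq}) gives
\begin{equation}\label{h}
\begin{split}
\frac d{dt}\av{\frac{h(p)}{\mu_1}+\frac{h(n)}{\mu_2}}
=&-\av{d_1h''(p)p_x^2+d_2h''(n)n_x^2}-\bigl[E(h(p)-h(n))\bigr]_0^1\\
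&-\av{q(\chi(p)-\chi(n))}
-\av{\frac{\gamma_1}{\mu_1}ph'(p)+\frac{\gamma_2}{\mu_2}nh'(n)}.
\end{split}
\end{equation}
The logarithmic and quadratic choices of $h$ made below are standard for
drift-diffusion equations, see [7,9].

\stat{Lemma 4} {\it Let $N=M(t_0)\ge2$, and suppose that
\begin{equation}\label{hyp}
\kappa=0\qquad\mbox{or}\qquad V(t_0)\le N^{1/8}\;.
\end{equation}
Put $t_1=t_0+3N^{-1/8}$. Then $B\le CN^{2/3}$ for $t\ge t_1$, and for every
$S\ge1$
\begin{equation}\label{flux}
\int_{t_1}^{t_1+S}B(1+q_s)\,dt\le C_SN^{11/12}\;,
\end{equation}
where $C_S$ depends also on $S$.}

\prf For $t\ge t_0$ both densities are at most $N$. Take $h=z\ln(z/N)-z+N$, and
let $H$ be the functional on the left of (\ref{h}). On $(0,N]$ we have
$0\le h\le N$, $|zh'|\le N$ and $\chi=z-N$. Moreover,
$$
|h(p)-h(n)|\le\int_0^{|q|}\ln\frac Nz\,dz\le CN^{1/3}|q|^{2/3}.
$$
With $I=\av{d_1p_x^2/p+d_2n_x^2/n}$, identity (\ref{h}) gives
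$$
\dot H\le-I+CBN^{1/3}q_s^{2/3}+CN\;.
$$
For $W=\|e\|^2/2$, equation (\ref{field}) and Young's inequality give
$$
\dot W\le-\av{ef}\le-\tfrac12\av{\sigma E^2}+C_1I+CN+C|\kappa|NB\;.
$$
Since $E=1$ at some point,
\begin{equation}\label{cube}
B^3\le1+3\av{|q|E^2}\le1+\frac3\mu\av{\sigma E^2}.
\end{equation}
Using Young's inequality again, we find for $F=W+C_1H$
\begin{equation}\label{F}
\dot F+cB^3\le C\bigl(N+N^{1/2}q_s+|\kappa N|^{3/2}\bigr).
\end{equation}

Now $q_s\le2N$ and $0\le F\le C(B^2+N)$, so $\dot F\le-cF^{3/2}+CN^{3/2}$. By
(\ref{ode}), $F\le CN$ for $t\ge t_0+N^{-1/2}$. For these times
$\|E\|^2=1+2W\le CN$, and the first inequality in (\ref{cube}) gives
$B\le CN^{2/3}$. By (\ref{Z}) and (\ref{ode}), we also have
$V\le Z\le CN^{1/2}$ for $t\ge t'=t_0+2N^{-1/2}$. Put
$$
X=\int_{t'}^{t_1+S}B^3dt\;,\qquad X_s=\int_{t_1}^{t_1+S}q_s\,dt\;.
$$

If $V(t_0)\le N^{1/8}$, then (\ref{F}) and (\ref{surf}) give
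$X\le C_SN^{3/2}$ and $X_s\le C_SN^{1/8}$.

If $\kappa=0$, then (\ref{surf}) bounds the integral of $q_s$ over
$[t',t_1+S]$ by $C_SN^{1/2}$, so (\ref{F}) gives $X\le C_SN$. From (\ref{Z}) we
get $\frac d{dt}Z^2\le-cZ^3+CB^3$. As $V$ is nonincreasing and
$t_1-t'\ge N^{-1/8}$,
$$
N^{-1/8}V(t_1)^3\le\int_{t'}^{t_1}Z^3dt\le C\bigl(Z(t')^2+X\bigr)\le C_SN\;.
$$
Thus $V(t_1)\le C_SN^{3/8}$, and (\ref{surf}) now gives $X_s\le C_SN^{3/8}$.

By H\"older's inequality and $q_s^{3/2}\le(2N)^{1/2}q_s$, the integral in
(\ref{flux}) is at most $C_SX^{1/3}(1+N^{1/3}X_s^{2/3})$. In both cases this is
at most $C_SN^{11/12}$. \done

Consequently, a dense distribution either loses half of its height very
quickly or becomes nearly uniform within a fixed time.

\stat{Lemma 5} {\it For each $\delta>0$ there are $S,N_0\ge2$, depending only on
$\delta$ and the material parameters, with the following property. If
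$N=M(t_0)\ge N_0$ and (\ref{hyp}) holds, then
$$
M(t_0+4N^{-1/60})\le N/2\qquad\mbox{or}\qquad V(t_0+S+3)\le\delta\;.
$$}
\prf We work on the interval $[t_1,t_1+S]$ of Lemma 4. Define
$$
m=\frac{\av{\mu_2p+\mu_1n}}{\mu_1+\mu_2},\quad
y=\av{\frac{(p-m)^2}{\mu_1}+\frac{(n-m)^2}{\mu_2}},\quad
G=\av{d_1p_x^2+d_2n_x^2}.
$$
Note that $m\le N$ and $|\av q|\le2B$. Identity (\ref{h}) with $h=z$ gives
\begin{equation}\label{m}
|\dot m+\gamma m|\le CB(1+q_s)\;.
\end{equation}
Next take $h=(z-m)^2$. The time dependence of $m$ contributes nothing, because
$\av{(p-m)/\mu_1+(n-m)/\mu_2}=0$. We obtain
$$
\dot y+2\gamma y+2G=-\bigl[Eq(p+n-2m)\bigr]_0^1
+\av{(2\kappa q-q^2)(p+n)}-2\kappa m\av q .
$$
Since $2\kappa q-q^2\le\kappa^2$ and $B\ge1$, it follows that
\begin{equation}\label{y}
\dot y+2\gamma y+2G\le CNB(1+q_s)\;.
\end{equation}

Suppose first that $m(t_1)\le N^{29/30}$. By (\ref{flux}), (\ref{m}) and
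(\ref{y}), we have $m\le C_SN^{29/30}$ and $\int G\,dt\le C_SN^2$. So
$G\le C_SN^{2+1/60}$ at some time in $[t_1,t_1+N^{-1/60}]$. At that time
(\ref{gn}) gives
$$
M\le C\bigl(m+(mG)^{1/3}\bigr)\le C_SN^{179/180}.
$$
For large $N$ this proves the first alternative.

Suppose now that $m(t_1)>N^{29/30}$. Put
$\lambda=\exp\{\gamma(t-t_1)\}/m(t_1)$, $\hat y=\lambda^2y$ and
$\hat G=\lambda^2G$. Let $o(1)$ denote quantities bounded in absolute value by
$C_SN^{-1/60}$. From (\ref{flux}), (\ref{m}) and $|\av q|\le CN^{2/3}$, each of
$\lambda m$, $\lambda\av p$ and $\lambda\av n$ equals $1+o(1)$. For large $N$,
the first inequality in (\ref{gn}) then gives $\hat y^3\le C\hat G+o(1)$, with
$C$ independent of $S$. Since $23/12-29/15=-1/60$, inequalities (\ref{y}) and
(\ref{flux}) yield
$$
\frac{d\hat y}{dt}+c\hat y^3+\hat G\le\xi(t)\;,\qquad \xi\ge0\;,\qquad
\int_{t_1}^{t_1+S}\xi\,dt=o(1)\;.
$$
Applying (\ref{ode}) to $(\hat y-\int_{t_1}^t\xi)_+$, we get
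$\hat y(t_1+1)\le C$ for large $N$. Hence
$\int_{t_1+1}^{t_1+S}\hat G\,dt\le C$, again with $C$ independent of $S$, and
$\hat G\le C/(S-1)$ at some time. If $S$ is large, then at that time
$\lambda p\ge1/2$ and $\lambda n\ge1/2$ everywhere, and so
$V\le C(S-1)^{-1/2}$. Choosing first $S$ and then $N_0$, we obtain the second
alternative. \done

\noindent{\it Proof of Theorem 1.} Take
$\delta=\min(\varepsilon_0,\varepsilon/C)$, with the constants of Lemma 3. By
that lemma it suffices to reach $V\le\delta$. Let $N_*=N_0$ if $\kappa=0$, and
$N_*=\max\{N_0,V(0)^8\}$ otherwise. As $V$ is nonincreasing, Lemma 5 applies
whenever $M\ge N_*$. Apply it repeatedly, starting from $t=0$. Each occurrence
of the first alternative at least halves $M$, so all these steps together take
a time at most $4\sum_{k\ge0}2^{-k/60}$. If the second alternative occurs, we
are done.

Otherwise we arrive at $M\le\min\{N_*,M(0)\}$. If $\kappa=0$, this means
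$M\le N_0$. If $\kappa\ne0$, then $\gamma>0$, and after the further time
(\ref{theta}) Lemma 1 gives $M\le N_0+|\kappa|$. In both cases
$B\le1+N_0+|\kappa|$ from then on. By Lemma 2, $V\le\delta$ after an additional
time that does not depend on the initial densities.

Finally, let one species be absent. The proof of Lemma 1 gives
$\dot M\le-\mu M^2$, so $B\le1+1/\mu$ for $t\ge1$. Lemmas 2 and 3 hold with the
terms of the absent species omitted, and the assertion follows, even with
$\Theta=0$. \done

We now show that the lifetime, although finite, can be very long. Consider a
neutral pulse
\begin{equation}\label{pulse}
p(x,0)=n(x,0)=Nv_0(x)\;,\qquad v_0\in H^1(0,1)\;,\qquad \min v_0>0\;.
\end{equation}
Its net charge is zero, so the criterion of [1--3] does not detect any effect.
Let $v(x,s)$ solve $v_s=v_{xx}$ with Neumann conditions and $v(x,0)=v_0(x)$.
With $U=\int_0^xv\,dx'$, define
$$
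\Gamma(s)=\av{\frac{U-\av U}{v}},\qquad
\Lambda(s)=1-\eta\ln\frac{v(1,s)}{v(0,s)}-\kappa\,\Gamma(s)\;.
$$
The three terms of $\Lambda$ are the applied voltage, the Dember voltage [10],
and a voltage due to unequal relaxation. The ambipolar equation that appears
in the next proof is classical [11], and quasineutral limits have been
justified in other settings, see e.g.\ [12]. Here we need the sign of the
current at each moment.

\stat{Theorem 2} {\it For the pulse (\ref{pulse}), uniformly on compact subsets
of $t>0$,
\begin{equation}\label{lim}
\lim_{N\to\infty}\frac{4\pi J(t)}N
=(\mu_1+\mu_2)\exp(-\gamma t)\,\frac{\Lambda(Dt)}{\av{1/v(\cdot,Dt)}}\;.
\end{equation}
The numbers $s_1=\sup\{s:\Lambda(s)<0\}$ and $s_2=\sup\{s:\Lambda(s)\le0\}$ are
finite, and
\begin{equation}\label{life}
\frac{s_1}D\le\liminf_{N\to\infty}T\le\limsup_{N\to\infty}T\le\frac{s_2}D\;.
\end{equation}}
\prf Fix an interval $[0,S]$. Constants may now depend on $S$ and $v_0$. By
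Lemma 1, $\tilde p=p/N$ and $\tilde n=n/N$ lie between $c$ and $C$. Put
$P=\tilde p_x$, $R=\tilde n_x$ and $A=\av{P^2/\mu_1+R^2/\mu_2}/2$. Differentiate
(\ref{eq}) in $x$. Using $P=R=0$ at the surfaces and $P-R=q_x/N$, we find
$$
\dot A+d_1\|P_x\|^2+d_2\|R_x\|^2
\le-\frac1N\av{\tilde nq_x^2}-\frac1{2N}\av{qq_x(5P+3R)}.
$$
By (\ref{gn2}) with $u=e$, and by Young's inequality, the right-hand side is at
most $CN^{-1}\|e\|^2(A+A^4)$. From (\ref{field}),
$$
\frac d{dt}\|e\|^2\le-cN\|e\|^2+CN(1+A)\;,\qquad e(x,0)=0\;.
$$
As long as $A\le A(0)+1$, we thus have $\|e\|\le C$ and $\dot A\le C/N$. For
large $N$ this persists on all of $[0,S]$. Hence $\tilde p$ and $\tilde n$ are
bounded in $L^\infty(0,S;H^1)\cap L^2(0,S;H^2)$, and (\ref{gn2}) gives
$\|q\|_\infty\le CN^{3/4}$.

The combination $w=\mu_2\tilde p+\mu_1\tilde n$ satisfies
$$
w_t=(\mu_2D_1\tilde p+\mu_1D_2\tilde n)_{xx}-\mu_1\mu_2(qE/N)_x
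-\mu_2\gamma_1\tilde p-\mu_1\gamma_2\tilde n\;,
$$
where $\|qE/N\|\le CN^{-1/4}$. So $w$ is bounded in $H^1$ and uniformly
Lipschitz in time with values in $H^{-1}$. By interpolation and the
Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $(x,t)$. Along
it, $\tilde p$ and $\tilde n$ have a common limit $u$, which solves
$u_t=Du_{xx}-\gamma u$ with $u(x,0)=v_0$. The Neumann conditions are preserved
by weak convergence in $L^2(0,S;H^2)$. By uniqueness,
$u=\exp(-\gamma t)v(x,Dt)$, and the whole family converges.

Now let $t_N\to t_*>0$ in $[0,S]$, and consider $e(\cdot,t_N+\tau/N)$ for
$-Nt_N\le\tau\le0$. By (\ref{field}) these functions are bounded and uniformly
Lipschitz in $\tau$, with values in $L^2$. A subsequence converges weakly, for
every $\tau\le0$, to a bounded function $e_*(\tau)$ of zero mean. At the same
times, $\tilde p$ and $\tilde n$ tend to $u_*=u(\cdot,t_*)$ uniformly and weakly
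in $H^1$. With $U_*=\int_0^xu_*\,dx'$, the limit of (\ref{field}) is
$$
\partial_\tau e_*=\av{f_*}-f_*\;,\qquad
f_*=(\mu_1+\mu_2)\bigl[u_*(1+e_*)-\eta u_*'-\kappa U_*\bigr].
$$
This equation has a stationary solution of zero mean, given by
\begin{equation}\label{stat}
u_*(1+e_*)-\eta u_*'=K+\kappa(U_*-\av{U_*})\;,\qquad
K=\frac{\Lambda(Dt_*)}{\av{1/u_*}}\;.
\end{equation}
The value of $K$ follows on dividing by $u_*$ and integrating. The difference
$g$ of two solutions of zero mean obeys
$$
\partial_\tau\|g\|^2=-2(\mu_1+\mu_2)\av{u_*g^2}\le-c\|g\|^2 ,
$$
so it vanishes if it is bounded on $\tau\le0$. Therefore $e_*$ is the solution
(\ref{stat}), and $\av j/N$ at the time $t_N$ tends to $(\mu_1+\mu_2)K$. Since
$t_N$ was arbitrary and the limit is continuous in $t_*$, this proves
(\ref{lim}).

As $s\to\infty$, $v$ tends uniformly to a constant, so $\Lambda\to1$ and
$s_1,s_2$ are finite. The lower bound in (\ref{life}) follows from (\ref{lim}).
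For the upper bound, note that $V(0)$ does not depend on $N$. By Theorem 1,
$T\le S$ for some $S$ independent of $N$. For any $t_2>s_2/D$, the uniform
convergence (\ref{lim}) makes $J$ positive on $[t_2,S]$ for large $N$. \done

Let us apply this to a Gaussian pulse, with $Q_1=-Q_2$, $a_i=a$ and $b_i=b$,
normalized by $\av{v_0}=1$. As $b\to0$, the function $U(x,0)$ tends to the unit
step at $a$, and $\av{1/v_0}\to\infty$. The normalized weight $1/v_0$
concentrates at the surface farther from $a$. Hence $\Gamma(0)/\av{1/v_0}$
tends to $a$ for $a<1/2$, and to $a-1$ for $a>1/2$. Under the condition
\begin{equation}\label{cond}
(\gamma_2-\gamma_1)\left(\frac12-a\right)>0\;,
\end{equation}
we thus have $\kappa\Gamma(0)>2$ for all small $b$. Fix such a $b$. By
continuity, $\kappa\Gamma\ge2$ on an interval $[0,s_0]$, where $s_0>0$ depends
only on $\kappa$, $a$ and $b$. By the maximum principle,
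$|\ln(v(1,s)/v(0,s))|\le1/2b$. So $\Lambda\le-1/2$ on $[0,s_0]$ as soon as
$|\eta|\le b$, which holds for small $D_i$. For any fixed $t_1>0$ and all
sufficiently large charges, it follows that
$$
J(t)<0\qquad\mbox{throughout}\qquad t_1\le t\le s_0/D\;.
$$
This happens for any nonzero difference of the relaxation widths, including the
range $D_i\ll1$, $\gamma_i\ll1$ considered in [1--3]. The negative current is
therefore not confined to $t\ll1$.

An explicit bound is obtained for $v_0=1+r_0\cos\pi x$, with $0<r_0<1$. Then
$v=1+r\cos\pi x$, where $r=r_0\exp(-\pi^2s)$, and
$$
U-\av U=x-\frac12-\frac{2r}{\pi^2}+\frac r\pi\sin\pi x\;,\qquad
\frac{\sqrt{1-r^2}}v=1+2\sum_{k\ge1}(-\zeta)^k\cos k\pi x\;,
$$
with $\zeta=r/(1+\sqrt{1-r^2})\ge r/2$. Integration gives
$$
\pi^2\Gamma=\ln\frac{1+r}{1-r}
+\frac1{\sqrt{1-r^2}}\Bigl(4\sum_{k\ {\rm odd}}\frac{\zeta^k}{k^2}-2r\Bigr)
\ge\ln\frac{1+r}{1-r}\;.
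$$
Suppose that $\kappa\ge0$ and $\Delta\equiv\kappa/\pi^2-\eta>0$. Then
$\Lambda\le1-\Delta\ln\frac{1+r}{1-r}$, and (\ref{life}) yields
$$
\liminf_{N\to\infty}T\ge\frac1{\pi^2D}\,\ln\left(r_0\coth\frac1{2\Delta}\right).
$$
The right-hand side grows without bound as $\gamma_2$ increases. Faster
relaxation of one species can thus prolong the negative current.

Theorem 1 does not extend to a sample in which one species is frozen. Let
$\mu_2=D_2=\gamma_1=\gamma_2=0$. Take a smooth $v(x)>0$, constant near each
surface, with $d_1\ln(v(1)/v(0))>1$, and put
$$
K=\frac{1-d_1\ln(v(1)/v(0))}{\av{1/v}},\quad E=\frac{K+d_1v'}v,\quad
p=Nv,\quad n=Nv-E'.
$$
For large $N$ both densities are positive. Conditions (\ref{bc}) hold, and
$j=\mu_1NK$ is a negative constant. This is a stationary solution of
(\ref{eq}) whose current is negative for all times.

\vskip 2mm

For mobile carriers, then, the negative current always ends, and no increase of
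the charges in given Gaussian profiles can prolong it indefinitely. Under
condition (\ref{cond}), the lifetime for a strong narrow pulse is set by the
diffusion time rather than by the transit time. We have not found the best
value of $t_\varepsilon$, and we leave open whether the logarithmic term
(\ref{theta}) is necessary when $\gamma_1\ne\gamma_2$.

\end{document}
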